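# Kadomtsev-Petviashvili II equation: Number and structure of junctions in asymptotic soliton webs

Claude

*Autonomous unpublished manuscript*

**Abstract**

As $t\to\pm\infty$, a regular $(M,N)$ line-soliton solution of the Kadomtsev-Petviashvili II equation approaches an expanding web. The $Y$-shaped junctions of the web are known for generic wave numbers, whereas its crossings change with the wave numbers. Here the crossings are analyzed with no genericity assumption. Two bounded solitons never cross. Crossings of nested type are counted exactly. The total number of crossings is at most twice the codimension of the cell of the totally non-negative Grassmannian that contains the solution, and the factor two is optimal. It follows that a web has at most $2N(M-N)-M$ junctions, a bound that is attained for every $M$, $N$ and set of wave numbers. Finally, a necessary and sufficient condition on the wave numbers is found for only 3- and 4-junctions to occur. The customary condition of distinct sums is not sufficient: it allows $p$-junctions for every $p$.

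Key words: KP II equation; soliton webs; junctions; total positivity

## 1. Introduction

The Kadomtsev-Petviashvili II equation (KP II) [1],

$$\frac{\partial}{\partial x}\left(-4\frac{\partial u}{\partial t}+\frac{\partial^3u}{\partial x^3}+6u\frac{\partial u}{\partial x}\right)+3\frac{\partial^2u}{\partial y^2}=0, \tag{1}$$

has a large family of regular line-soliton solutions. An $(M,N)$ solution is specified by $M$ wave numbers and an $N\times M$ matrix with non-negative maximal minors. At long times it forms a web, whose familiar elements are the resonant $Y$-shaped junction [2] and the $X$-shaped crossing of two solitons. The webs of fully resonant solutions were described in Ref. [3], and the unbounded solitons of a general solution in Refs. [4,5].

Horowitz and Zarmi [6] took as a working hypothesis that remote junctions do not affect one another. They inferred that a web keeps its form as it expands, and that it contains only 3- and 4-junctions provided all sums of wave numbers are distinct. In particular, they concluded that 5- and 6-junctions are excluded.

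The most detailed rigorous description is due to Kodama and Williams [7,8]. For generic wave numbers, they construct a model of the web from the Le-diagram of the solution, and this model determines the $Y$-shaped junctions. It does not determine the crossings. As the wave numbers vary, solitons slide past junctions and the number of crossings changes. Vertices of degree greater than four are recognized there as possible, and are set aside by a genericity assumption. In a different direction, Huang, Kodama and Li [9] classified the regular solitons of the Boussinesq reduction. These are the rigidly moving solutions of Eq. (1), and they contain at most one resonance.

The goal of this paper is to control the crossings of the actual web, for every regular solution and all wave numbers. The results are:

*(i)* Every crossing involves an unbounded soliton.

*(ii)* Crossings of nested type are counted by an exact formula.

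*(iii)* The number of all crossings is at most twice the codimension of the cell of the solution.

*(iv)* A web has at most $2N(M-N)-M$ junctions, and this bound is sharp.

*(v)* The rule of 3- and 4-junctions can fail precisely on an explicit union of hypersurfaces in the space of wave numbers. The condition of distinct sums does not exclude these hypersurfaces.

In the Le-diagram model, the analogue of *(i)* is built into the defining condition of the diagram; the point here is that it holds for the web itself. The proofs also recover two facts that are essentially known, now for arbitrary wave numbers. These are the number of $Y$-shaped junctions, implicit in Ref. [7], and the order of the solitons within one junction, which agrees with Ref. [9]. All statements concern the limits $t\to\pm\infty$.

Section 2 reviews the solutions and replaces the working hypothesis of Ref. [6] by a uniform estimate. Section 3 states and proves the results. Section 4 gives examples. Three auxiliary proofs are placed in the Appendices.

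## 2. Review of KP II line-soliton solutions

### 2.1 Construction of solutions

Let $k_1<\dots<k_M$. Let $A$ be a real $N\times M$ matrix of rank $N$, with columns $A_1,\dots,A_M$ and maximal minors (Plücker coordinates) $\Delta_J\ge0$. The $(M,N)$ solution is

$$u=2\partial_x^2\log f,\qquad f=\sum_{|J|=N}\Delta_J\prod_{\substack{i,j\in J\\ i<j}}(k_j-k_i)\,\exp\Big(\sum_{j\in J}\theta_j\Big),\qquad \theta_j=k_jx+k_j^2y+k_j^3t. \tag{2}$$

The wave numbers of Ref. [6] are the negatives of these. A set $J$ with $\Delta_J>0$ is a *basis*. As usual, $A$ is taken to be irreducible: every index lies in some basis, and none lies in all. An index that violates this condition can be dropped from the solution.

**Notation.** The symbols $[i,j]$, $(i,j)$, $(i,j]$ denote intervals of integers. For a set $S$ of indices, $\langle S\rangle$ is the span of the corresponding columns, and $r(S)$ is its dimension. We write $i\parallel j \bmod S$ if the images of $A_i$ and $A_j$ in $\mathbb R^N/\langle S\rangle$ are nonzero and proportional.

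### 2.2 Constraint imposed by positivity

A *circuit* is a minimal dependent set of columns. A *cocircuit* is the complement of a maximal non-spanning set. Two disjoint sets *interlace* if there are indices $i<j<l<m$ with $i,l$ in one set and $j,m$ in the other.

**Lemma 1.** *A circuit and a cocircuit that are disjoint do not interlace.*

This is due to da Silva; see Ref. [10], Theorem 5.2. A short derivation from the Plücker relations is given in Appendix A.

### 2.3 Chords

For each $l$, let $\pi(l)$ be the first index in the list $l+1,\dots,M,1,\dots,l-1$ at which $A_l$ enters the span of the columns listed so far. Then $\pi$ is a permutation without fixed points [11,12]. The pair $\{l,\pi(l)\}$ is called a *south chord* if $\pi(l)>l$, and a *north chord* if $\pi(l)<l$. Equivalently, for $i<j$,

$$\{i,j\}\text{ is a south chord}\iff i\parallel j \bmod (i,j),$$

$$\{i,j\}\text{ is a north chord}\iff i\parallel j \bmod [1,i)\cup(j,M]. \tag{3}$$

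There are $M-N$ south chords and $N$ north chords. The *slope* of a chord $\{i,j\}$ is $k_i+k_j$.

Let $\nu$ be the number of pairs of chords of the same kind in which one chord lies strictly inside the other. Let $d_+$ ($d_-$) be the number of pairs in which a south chord lies strictly to the left (right) of a north chord. Put

$$\mathfrak a=\nu+d_++d_-. \tag{4}$$

This is the number of *alignments* of $\pi$. It equals the codimension of the positroid cell that contains $A$ [11,12], although only Eq. (4) is used in the proofs. If all $\Delta_J>0$, then $\pi(l)\equiv l+N \pmod M$ and $\mathfrak a=0$.

### 2.4 Moving frames, levels and blocks

In a frame moving at velocity $v=(\chi,\eta)$, the phase $\theta_j$ grows at the rate $P_v(k_j)$, where

$$P_v(k)=k^3+\eta k^2+\chi k. \tag{5}$$

Put $\Theta_J(v)=\sum_{j\in J}P_v(k_j)$. Let $F(v)$ be the maximum of $\Theta_J(v)$ over all bases, and let $\mathcal B_v$ be the set of bases that attain it.

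**Definition.** The *web* $W_+$, for $t\to+\infty$, is the set of $v$ at which $\mathcal B_v$ has more than one element. It is the asymptotic contour plot of Ref. [7]. A *$p$-junction* is a vertex of $W_+$ at which $p\ge3$ edges meet.

Group the indices into *levels* according to the value of $P_v(k_j)$. As $P_v$ is cubic, a level has at most three elements. For a level $E$, let $S$ be the union of all higher levels. By the greedy characterization of bases of maximal weight, $J\in\mathcal B_v$ if and only if, for every level, $J\cap E$ gives a basis of $\langle S\cup E\rangle/\langle S\rangle$.

**Definition.** The indices of a level that lie in some, but not all, members of $\mathcal B_v$ form a *block*, if there are any.

Thus, an index $l\in E$ lies in a block exactly when

$$A_l\notin\langle S\rangle,\qquad A_l\in\langle S\cup E\setminus\{l\}\rangle. \tag{6}$$

Among at most three vectors there are only two possibilities for a block:

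- A *link*: two indices with $i\parallel j \bmod S$.
- A *triple*: three indices whose vectors, modulo $\langle S\rangle$, are either nonzero and proportional, or coplanar and pairwise independent.

Any two indices $i,j$ of a block $K$ are parallel modulo $S$, or modulo $S$ together with the third index of $K$. This gives the following property.

**(B)** *Any two indices of a block $K$ lie in a circuit contained in $S\cup K$. They also lie in a cocircuit disjoint from $S$.*

Given two blocks at $v$, take the circuit from the higher one and the cocircuit from the lower one. These are disjoint, so by Lemma 1 *blocks at the same point do not interlace.*

The indices $i<j$ share a level along the line

$$L_{ij}:\quad \chi+(k_i+k_j)\eta+k_i^2+k_ik_j+k_j^2=0. \tag{7}$$

On this line,

$$P_v(k)-P_v(k_i)=(k-k_i)(k-k_j)(k-c),\qquad c=-\eta-k_i-k_j. \tag{8}$$

Near $v$, the function $F$ is an affine function plus one term for each block. A link $\{i,j\}$ contributes to the web a piece of $L_{ij}$ passing through $v$. A triple contributes three half-lines, which form a $Y$. Pairs from different levels have different third roots $c$, hence different directions. The number of edges at $v$ is therefore

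$$p=2\,\#\{\text{links}\}+3\,\#\{\text{triples}\}. \tag{9}$$

**Definition.** A *soliton* of the web is a maximal segment of a line $L_{ij}$ along which $\{i,j\}$ is a link. It continues through crossings and can end only at a triple.

Letting $c\to\pm\infty$ in Eq. (8) and using Eq. (3), one recovers the description of the unbounded solitons [4,5]. Those that extend to $\eta\to-\infty$ are the south chords. Those that extend to $\eta\to+\infty$ are the north chords.

### 2.5 Two symmetries

**Reflection.** Reverse the order of the columns and replace $k$ by $-k$. This replaces $(t,x)$ by $(-t,-x)$. Hence the web $W_-$, for $t\to-\infty$, is the mirror image of the web $W_+$ of the reflected solution. Reflection preserves the kind of each chord, changes the signs of the slopes, and exchanges $d_+$ with $d_-$.

**Duality.** The complements of the bases of $A$ are the bases of another matrix with non-negative maximal minors (Ref. [13], Proposition 3.5). Pass to that matrix, and then reflect. Since $-P_v(-k)$ is again a cubic of the form (5), this maps $W_+$ to the new $W_+$ by $\eta\to-\eta$. The blocks are preserved, and the order of the levels is reversed. South and north chords are exchanged, slopes change sign, and $d_+$ is preserved.

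### 2.6 Convergence to the web

For a junction $v$, let $f_v$ be the part of the sum in Eq. (2) over $J\in\mathcal B_v$. Put $U_v(x,y)=2\partial_x^2\log f_v(0,x,y)$.

**Proposition.** *Suppose that $W_+$ has a junction. There are constants $C,\delta>0$, and neighborhoods $\Omega_v$ of the junctions that together cover the plane, such that*

$$|u(t,x,y)-U_v(x-\chi t,\,y-\eta t)|\le Ce^{-\delta t}\qquad\text{for } t\ge1,\quad (x/t,y/t)\in\Omega_v, \tag{10}$$

*where $v=(\chi,\eta)$.*

The proof, which is elementary, is given in Appendix B. Thus, the junctions of $W_+$ are the rigidly moving junctions of the solution $u$ itself, and together they describe $u$ in the whole plane.

## 3. Structure of asymptotic webs

### 3.1 Definitions and results

**Definition.** A *crossing* is an unordered pair of distinct blocks at the same point. It is *nested* if one block lies between two consecutive indices of the other. Otherwise it is *side-by-side*. For two links, these are the P-type and O-type interactions of Ref. [5].

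Let $Y$ be the number of triples in a web, and $X$ the number of crossings. Every junction carries a triple or a crossing, so there are at most $Y+X$ junctions. If only 3- and 4-junctions occur, then $Y$ and $X$ are their respective numbers.

**Theorem 1.** *For every irreducible regular $(M,N)$ solution, with arbitrary wave numbers, each of the webs $W_\pm$ has the following properties.*

*(a) All but at most one of the blocks at a junction are links that belong to unbounded solitons. In particular, two bounded solitons never cross.*

*(b) The nested crossings of $W_+$ are in bijection with the nested pairs of south chords whose outer chord has the larger slope, together with the nested pairs of north chords whose outer chord has the smaller slope. For $W_-$, "larger" and "smaller" are interchanged.*

*(c) $X\le2\mathfrak a$.*

*(d) $Y=2N(M-N)-M-2\mathfrak a$.*

*Consequently,*

$$\#\{\text{junctions}\}\le 2N(M-N)-M. \tag{11}$$

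*Equality holds in Eq. (11) whenever all Plücker coordinates are positive. For every value of $\mathfrak a$, equality in (c) is attained by some solution.*

Part (b) contains a sum rule. The numbers of nested crossings in $W_+$ and in $W_-$ add up to $\nu$, less the number of nested pairs of equal slope.

**Theorem 2.** *Fix a set of wave numbers. All regular solutions built from its members have only 3- and 4-junctions, in both webs, if and only if none of the following relations holds:*

$$k_i^2+k_ik_j+k_j^2-(k_l+k_m+k_n)(k_i+k_j)+k_lk_m+k_lk_n+k_mk_n=0, \tag{12}$$

*where $l<i<j<m<n$ or $l<m<i<j<n$;*

$$\det\Big(1,\ \ k_{i_s}+k_{j_s},\ \ k_{i_s}^2+k_{i_s}k_{j_s}+k_{j_s}^2\Big)_{s=1,2,3}=0, \tag{13}$$

*where the three pairs $\{i_s,j_s\}$ are disjoint, no two of them interlace, and their slopes are not all equal.*

*Moreover, for every $p\ge3$ there is a solution with a $p$-junction and $M=p$ wave numbers, all of whose subset sums are distinct.*

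By reflection, it suffices to study $W_+$.

### 3.2 Order of the blocks in a junction

If a level contains a block, the cubic takes the value of that level at three real points $\alpha\le\beta\le\gamma$, counted with multiplicity. We call these the roots of the level. For two such levels, with primes marking the higher one, the graph of a cubic gives

$$\alpha<\alpha'\le\beta'<\beta\le\gamma<\gamma'. \tag{14}$$

**Definition.** A block is a *cap* if its wave numbers do not include $\gamma$. It is a *cup* if they do not include $\alpha$.

Caps and cups are links. No block is both, and a triple is neither. Duality exchanges caps and cups.

**Lemma 2.** *In every crossing, the higher block is a cap or the lower block is a cup.*

*Proof.* Otherwise, the higher block contains $\gamma'$ and one of $\alpha',\beta'$, while the lower block contains $\alpha$ and one of $\beta,\gamma$. By Eq. (14), the blocks interlace, which is impossible. ∎

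Read from the top down, a junction thus consists of caps, at most one other block, and cups. In particular, it has at most one triple. This is the pattern found in Ref. [9]. There are three types of crossing:

- **Type I:** a cap above a block that is not a cup.
- **Type II:** a cup below a block that is not a cap.
- **Type III:** a cap above a cup.

By Eq. (14), types I and II are the nested crossings, and type III is side-by-side. Duality exchanges types I and II and preserves type III.

### 3.3 Which solitons can cross?

Let $v\in L_{ij}$ have $c>k_j$ in Eq. (8), and put $T=\{z:k_z\ge c\}$. The level of $i$ and the levels above it together make up $[i,j]\cup T$.

**Lemma 3.** *Suppose that a cocircuit $D$ avoids $[i,j]\cup T$ and meets both $[1,i)$ and $(j,M]$. Then $\{i,j\}$ is a link at $v$ if and only if it is a south chord.*

*Proof.* Suppose that $\langle[i,j]\rangle\cap\langle T\rangle\ne0$. Then some circuit contained in $[i,j]\cup T$ meets both $[i,j]$ and $T$. The set $D$ has one element to the left of $[i,j]$ and another between $[i,j]$ and $T$. It therefore interlaces this circuit, contrary to Lemma 1.

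Hence the two spans are independent, and the indices in $T$ do not affect the linear relations among the columns in $[i,j]$. The condition for $\{i,j\}$ to be a link reduces to $i\parallel j \bmod (i,j)$. ∎

**Lemma 4.** *In a crossing of type I, the cap is a south chord. In a crossing of type II, the cup is a north chord. In a crossing of type III, the cap is a south chord or the cup is a north chord.*

*Proof.* In type I, let the cap be $\{i,j\}$. By Eq. (14), the lower block contains an index smaller than $i$ and an index larger than $j$. Property (B) places them in a cocircuit that avoids $[i,j]\cup T$, so Lemma 3 applies. Type II follows by duality.

In type III, let the cap be $\{i,j\}$ and the cup be $\{b,q\}$, so that $j<b<q$. The indices above the level of the cup form the set

$$S=\{z:\alpha<k_z<k_b\}\cup(q,M].$$

This set contains $[i,j]\cup T$. By (B), there is a cocircuit $D$ that contains $b$ and $q$ and avoids $S$.

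If $D\subseteq[b,q]$, then $A_b$ and $A_q$ are nonzero modulo the columns outside $[b,q]$. They are proportional modulo $\langle S\rangle$, and $S$ lies outside $[b,q]$. By Eq. (3), $\{b,q\}$ is a north chord.

Otherwise, $D$ contains an index $z$ with $k_z\le\alpha<k_i$. Lemma 3 then shows that $\{i,j\}$ is a south chord. ∎

*Proof of Theorem 1(a).* Let a south chord $\{i,j\}$ be a cap at parameter $c$. Then $A_i$ is not in the span of $(i,j)\cup\{z:k_z>c\}$. For every larger parameter, this set contains $(i,j)\cup T$. Since $i\parallel j \bmod (i,j)$, the pair remains a link for all larger parameters. It therefore belongs to an unbounded soliton. The dual statement holds for a north chord that is a cup.

By Lemma 4, of any two blocks at a junction, at least one is such a link. ∎

### 3.4 Counting nested crossings

Fix a south chord $\{i,j\}$, and move along $L_{ij}$ with $c\ge k_j$. Put

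$$Q(k)=(k-k_i)(k-k_j),\qquad h_m(c)=Q(k_m)(k_m-c). \tag{15}$$

By Eq. (8), the numbers $h_m(c)$ order the levels. Each difference $h_m-h_l$ is affine in $c$, with slope $Q(k_l)-Q(k_m)$. Define

$$S_l(c)=\{m:h_m>h_l\},\qquad \bar S_l(c)=\{m\ne l:h_m\ge h_l\}.$$

By Eq. (6), the index $l$ lies in a block exactly when

$$A_l\in\langle\bar S_l(c)\rangle,\qquad A_l\notin\langle S_l(c)\rangle. \tag{16}$$

*Proof of Theorem 1(b).* Let $l<i$. The cubic $Q(k)(k-c)$ is negative and increasing for $k<k_i$. Hence, $k_l$ is the smallest root of its level, and that level lies below the level of $i$.

At $c=k_j$ the cubic is non-negative for $k\ge k_i$, so $S_l(k_j)=(l,M]$. As $c$ increases, an index $m>l$ drops below $l$ at most once, and it never returns. It stays above $l$ for all $c$ if and only if $Q(k_m)\le Q(k_l)$. Therefore, $S_l(c)$ decreases from $(l,M]$ to

$$\{m>l:\ k_l+k_m\le k_i+k_j\}. \tag{17}$$

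At a jump, $\bar S_l$ is the set just before the jump and $S_l$ is the set just after it. At all other values of $c$, the two coincide.

It follows that Eq. (16) holds for at most one $c$. It holds for one $c$ precisely when $A_l$ lies in $\langle(l,M]\rangle$ but not in the span of the set (17). By the definition of $\pi$, this means

$$\pi(l)>l,\qquad k_l+k_{\pi(l)}>k_i+k_j. \tag{18}$$

As $k_l<k_i$, Eq. (18) forces $\pi(l)>j$. It says that $\{l,\pi(l)\}$ is a south chord that encloses $\{i,j\}$ and has the larger slope.

At this value of $c$, the block of $l$ is not a cup, and it contains an index larger than $j$. By (B) and Lemma 3, $\{i,j\}$ is a link there. We have thus found a crossing of type I.

Conversely, by Lemma 4, every crossing of type I arises in this way. The chord $\{i,j\}$ is its cap, and $l$ is the smallest index of its lower block. This establishes the bijection for type I. Duality gives the bijection for type II, and reflection gives the statement for $W_-$. ∎

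### 3.5 Counting side-by-side crossings

Keep the notation of Section 3.4. Let $\nu_{ij}$ be the number of south chords that enclose $\{i,j\}$. Let $d_{ij}$ be the number of north chords strictly to its right.

**Lemma 5.** *The south chord $\{i,j\}$ is the cap of at most $\nu_{ij}+d_{ij}$ crossings of type III.*

*Proof.* Label each such crossing by the larger index $q$ of its cup. Then $k_q$ is the largest root of a level below that of $i$, so

$$[i,j]\cup(q,M]\subseteq S_q(c). \tag{19}$$

We first show that no label occurs twice. Suppose that $q$ occurs at $c_1$ and at $c_2>c_1$, and let $m\in\bar S_q(c_1)$. There are three cases.

- If $m\in[i,j]\cup(q,M]$, then $m\in S_q(c_2)$ by Eq. (19).
- If $j<m<q$, then $Q(k_m)<Q(k_q)$, so $h_m-h_q$ is strictly increasing.
- If $m<i$, then $h_m-h_q$ is negative at $c=k_j$ and non-negative at $c_1$. Again, it is strictly increasing.

In each case $m\in S_q(c_2)$. Thus $\bar S_q(c_1)\subseteq S_q(c_2)$, and Eq. (16) cannot hold at both parameters.

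By Eqs. (16) and (19), every label satisfies $q>j$ and $A_q\notin\langle[i,j]\cup(q,M]\rangle$. Adding the columns $M,M-1,\dots,j+1$ to $[i,j]$ one at a time shows that the number of such $q$ is

$$r([i,M])-r([i,j]). \tag{20}$$

The north chords to the right of $j$ correspond to the indices $q>j$ with $A_q\notin\langle[1,j]\cup(q,M]\rangle$. Hence

$$d_{ij}=N-r([1,j]). \tag{21}$$

The enclosing south chords correspond to the indices $l<i$ with $A_l\notin\langle(l,j]\rangle$, less those with $A_l\notin\langle(l,M]\rangle$. Hence

$$\nu_{ij}=\big(r([1,j])-r([i,j])\big)-\big(N-r([i,M])\big). \tag{22}$$

The sum of Eqs. (21) and (22) is the number (20). ∎

*Proof of Theorem 1(c).* Sum Lemma 5 over the south chords, and its dual over the north chords. By Lemma 4, every crossing of type III is counted at least once. There are therefore at most $\nu+2d_+$ such crossings. By part (b), there are at most $\nu$ nested crossings. Thus, in $W_+$,

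$$X\le2\nu+2d_+\le2\mathfrak a. \tag{23}$$

Equality is exhibited in Section 4.1. ∎

### 3.6 Counting resonant junctions

Two chords of the same kind *touch* if the right end of one is the left end of the other. Let $n_{\rm int}$ and $n_{\rm to}$ be the numbers of pairs of chords of the same kind that interlace and that touch, respectively. We show that

$$Y=2n_{\rm int}+n_{\rm to}. \tag{24}$$

If the web has no junction, all chords have the same slope and both sides vanish. Assume that it has one.

Let $e_1,\dots,e_M$ be the standard basis of $\mathbb R^M$, and let $g_{ij}=e_j-e_i$ for $i<j$. Define an antisymmetric bilinear form by $\omega(e_i,e_j)=\operatorname{sgn}(j-i)$. For $i<l$, direct substitution gives

$$\omega(g_{ij},g_{lm})=\begin{cases}2,& i<l<j<m,\\ 1,& j=l,\\ 0,& j<l\ \text{ or }\ m<j.\end{cases} \tag{25}$$

For a closed polygon in $\mathbb R^M$ with successive vertices $z_s$ and edge vectors $\varepsilon_s$, define

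$$\Lambda=\sum_s\omega(z_{s-1},z_s)=\sum_{s<s'}\omega(\varepsilon_s,\varepsilon_{s'}). \tag{26}$$

This quantity is additive when polygons are glued along oppositely oriented edges.

Assign to each region of the complement of the web the vector $\sum_{j\in J}e_j$ of its dominant basis. The projection $e_j\mapsto(k_j,k_j^2)$ sends this vector to the gradient of $F$ in that region. The projected points are the vertices of the subdivision dual to the web. This subdivision divides a convex polygon $\Pi$ into one cell for each junction. Its boundary edges correspond to the unbounded edges of the web. We evaluate $\Lambda$ on the lifts to $\mathbb R^M$ of the counterclockwise boundaries of the cells and of $\Pi$.

*A cell.* Each link $\{i,j\}$ supplies the edges $\pm g_{ij}$. A triple $i<j<l$ supplies the edges $g_{ij},g_{jl},-g_{il}$ in this cyclic order, or their negatives. Blocks do not interlace, so by Eq. (25) edges from different blocks contribute nothing to Eq. (26). A link contributes $0$. A triple contributes $\omega(g_{ij},g_{jl})=1$. The sum of $\Lambda$ over all cells is therefore $Y$.

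*The polygon $\Pi$.* Its lower boundary consists of the vectors $g_{ij}$ of the south chords, in order of increasing slope. Its upper boundary consists of the vectors $-g_{ij}$ of the north chords, also in order of increasing slope. The two parts have opposite sums, so the mixed terms in Eq. (26) cancel. When two chords interlace or touch, the left one has the smaller slope and comes first. Eq. (25) then gives $\Lambda=2n_{\rm int}+n_{\rm to}$.

Additivity proves Eq. (24). Part (d) of Theorem 1 now follows from the permutation identity

$$2n_{\rm int}+n_{\rm to}=2N(M-N)-M-2\mathfrak a. \tag{27}$$

This is a form of Corteel's identity for crossings and alignments [14], and it is derived in Appendix C.

Adding (c) and (d) gives Eq. (11). Each unit of codimension removes two resonant junctions and can create at most two crossings. When all Plücker coordinates are positive, $\mathfrak a=0$. Then $X=0$, each junction is a single triple, and Eq. (11) is an equality. ∎

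### 3.7 When are there only 3- and 4-junctions?

We need one standard construction (see Refs. [9,13]). Given disjoint pairs and triples, no two of which interlace, there is a regular solution whose bases consist of one index from each of these sets.

To build it, insert the sets one at a time, outermost first, each as a group of consecutive columns. At each step, add a last row that equals $1$ on the new columns and $0$ elsewhere. Set the other entries of the new columns to $0$, and change the signs of all old columns to their right. All maximal minors remain non-negative. We call the result the *direct sum*. Its web is the union of the lines $L_{ij}$ of the pairs and the $Y$-shaped webs of the triples.

*Proof of Theorem 2.* By Eq. (9) and Lemma 2, a junction with $p\ge5$ contains either a triple and a link, or three links.

A triple $\{l,m,n\}$ is located at

$$\chi=k_lk_m+k_lk_n+k_mk_n,\qquad \eta=-(k_l+k_m+k_n).$$

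A link at this point forms a crossing of type I or II with the triple, so it lies in one of its two gaps. Substitution in Eq. (7) gives Eq. (12).

Three links at one point do not interlace and have distinct slopes. The concurrence of their lines gives Eq. (13). Both families of relations are invariant under reflection, so the same conclusion holds for $W_-$.

Conversely, suppose that Eq. (12) or Eq. (13) holds. The direct sum of the corresponding sets then has a 5- or a 6-junction.

For the last assertion, take $P(k)=k^3-3k$. For $0<\lambda<2$, let $\alpha(\lambda)<\beta(\lambda)<\gamma(\lambda)$ be the roots of $P=\lambda$. For different $\lambda$, the pairs $\{\alpha,\beta\}$ are nested, and all lie in $(-\sqrt3,0)$. If $p$ is even, take $p/2$ such pairs. If $p$ is odd, take $(p-3)/2$ such pairs and the triple $\{-\sqrt3,0,\sqrt3\}$. The direct sum has a $p$-junction at $v=(-3,0)$.

The analytic functions $\alpha$, $\beta$, $\alpha-\beta$ and $\alpha+\beta=-\gamma$ are all non-constant. For almost all choices of the levels $\lambda$, different subsets of equal size therefore have different sums. Adding a large common constant to all wave numbers separates the sums of subsets of different sizes as well. This shift preserves the junction, since a translate of a monic cubic is a monic cubic. ∎

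The polynomials in Eqs. (12) and (13) are not identically zero. The rule of Ref. [6] is therefore correct for almost all wave numbers. Its exceptions are governed by these nonlinear relations, which the condition of distinct sums does not exclude.

## 4. Examples of asymptotic webs

### 4.1 Solutions with the maximal number of crossings

Let $n\ge0$, $N=2$ and $M=n+4$. Take

$$A=\begin{pmatrix}1&1&\cdots&1&0&-1\\0&1&\cdots&1&1&1\end{pmatrix}, \tag{28}$$

with $n+1$ equal columns. All maximal minors are non-negative. The south chords are $\{1,M-1\}$, $\{M-2,M\}$, and the $n$ pairs $\{i,i+1\}$ with $2\le i\le M-3$. The north chords are $\{1,M-1\}$ and $\{2,M\}$. Hence $\nu=n$, $d_\pm=0$ and $\mathfrak a=n$.

Choose $k_1=-7$, $k_{M-1}=0$ and $k_M=6$, and take the remaining wave numbers close to $-4$. Each of the $n$ pairs $\{i,i+1\}$ is a cap for $c>6$. Modulo $A_i$, the columns $1$, $M-1$ and $M$ are nonzero and proportional. The dominant basis therefore contains the highest of these three. As the clustered wave numbers tend to $-4$, Eq. (15) gives

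$$h_1\to-9(7+c),\qquad h_{M-1}\to-16c,\qquad h_M\to100(6-c).$$

The highest of these changes from $M$ to $M-1$ at $c=50/7$, and from $M-1$ to $1$ at $c=9$. Both changes persist under small perturbations. Each of the $n$ solitons thus has two crossings, and $X=2n=2\mathfrak a$.

### 4.2 A 5-junction in a (5,2) web

Take $n=1$ in Eq. (28), with wave numbers $(-7,-5,-3,0,7)$. At $v=(-49,0)$, the cubic $k^3-49k$ takes the values

$$(0,\ 120,\ 120,\ 0,\ 0).$$

The blocks are the cap $\{2,3\}$ and the triple $\{1,4,5\}$, so $v$ is a 5-junction. The pairs $\{1,5\}$ and $\{4,5\}$ are not chords. The corresponding legs are therefore bounded, and they connect this junction to others. By Theorem 1(d), the web contains five triples in all.

Adding $23$ to each wave number gives

$$(k_1,\dots,k_5)=(16,\ 18,\ 20,\ 23,\ 30). \tag{29}$$

The 5-junction now moves at $v=(1538,-69)$. The ten sums of pairs are $34$, $36$, $38$, $39$, $41$, $43$, $46$, $48$, $50$ and $53$. The sums of triples are their complements with respect to $107$. Sums of subsets of different sizes lie in disjoint ranges. The set (29) is thus generic in the sense of Refs. [6,7], and yet a 5-junction takes part in the web.

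### 4.3 Arbitrary arrangements of lines

Theorem 1(a) keeps bounded solitons from crossing. By contrast, unbounded solitons can form any finite arrangement of real lines, up to an affine map.

Choose coordinates in which the given lines are $\chi+\sigma_s\eta+\rho_s=0$, with the $\rho_s$ distinct and positive. Assign to the $s$-th line the pair of wave numbers

$$\tfrac12\Big(\epsilon\sigma_s\pm\sqrt{4\rho_s-3\epsilon^2\sigma_s^2}\Big).$$

For small $\epsilon>0$ these pairs are close to $\pm\sqrt{\rho_s}$, so they are nested. By Eq. (7), the web of their direct sum consists of the lines $\chi+\epsilon\sigma_s\eta+\rho_s=0$. This is the given arrangement, stretched in the $\eta$ direction.

## Appendix A. Derivation of Lemma 1

Let $C$ be a circuit and $D$ a cocircuit disjoint from it. Suppose that $\{i,l\}\subseteq C$ and $\{j,m\}\subseteq D$ interlace.

The columns outside $D$ span a hyperplane $H$, which contains the columns of $C$ and no column of $D$. Extend $C\setminus\{l\}$ to a set of columns $I\cup\{i\}$ that is a basis of $H$, with $|I|=N-2$. Then $i\parallel l \bmod I$, so $I\cup\{l\}$ is also a basis of $H$.

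It follows that $\Delta_{I\cup\{i,l\}}=0$. On the other hand, the four minors obtained by adding to $I$ one of $i,l$ and one of $j,m$ are nonzero, hence positive.

Write the four indices in increasing order as $a<b<c<d$. The three-term Plücker relation is

$$\Delta_{Iac}\Delta_{Ibd}=\Delta_{Iab}\Delta_{Icd}+\Delta_{Iad}\Delta_{Ibc}. \tag{A.1}$$

Since the pairs interlace, the left side vanishes and the right side is positive. This is a contradiction. ∎

## Appendix B. Derivation of Eq. (10)

Let $G$ be a set of bases that is not contained in $\mathcal B_z$ for any point $z$. The function

$$z\mapsto\max_{J\in G}\big(F(z)-\Theta_J(z)\big)$$

is everywhere positive. It is the maximum of finitely many affine functions, so it attains a positive minimum.

Choose $\delta>0$ smaller than all these minima. Take it also smaller than all gaps $F(v)-\Theta_J(v)$, where $v$ is a junction and $J\notin\mathcal B_v$ is a basis. For each junction $v$, define

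$$\Omega_v=\{z:\ \Theta_J(z)\le F(z)-\delta\ \text{ for all bases } J\notin\mathcal B_v\}. \tag{B.1}$$

This set is a neighborhood of $v$.

For any $z$, the bases with $\Theta_J(z)>F(z)-\delta$ all lie in one set $\mathcal B_v$, by the choice of $\delta$. The point $v$ can be taken to be a junction. Indeed, when the web has a junction, no closed region or edge contains a full line, so each has a vertex. Hence the sets $\Omega_v$ cover the plane.

For $(x/t,y/t)\in\Omega_v$, write $f=f_v(1+\rho)$. All terms of $f_v$ are positive, and one of them has the maximal exponent. Each remaining term of $f$ is therefore at most a constant times $e^{-\delta t}f_v$.

The ratios $\partial_x^sf_v/f_v$ are bounded in the whole plane, again by positivity. Hence $\rho$, $\rho_x$ and $\rho_{xx}$ are all $O(e^{-\delta t})$, uniformly, and so is

$$u-2\partial_x^2\log f_v=2\partial_x^2\log(1+\rho).$$

Finally, $f_v(t,x,y)=e^{F(v)t}f_v(0,x-\chi t,y-\eta t)$, which gives Eq. (10). ∎

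## Appendix C. Derivation of Eq. (27)

Consider a south chord $\{l,m\}$ and a north chord $\{b,q\}$, with $l<m$ and $b<q$. Since $\pi(l)=m$ and $\pi(q)=b$, we have $l\ne q$ and $m\ne b$. The intervals $[l,m]$ and $[b,q]$ therefore meet exactly when

$$b\le l<q\qquad\text{or}\qquad l<b<m. \tag{C.1}$$

The number of such pairs of chords is $N(M-N)-d_+-d_-$.

As $\pi$ is a permutation, each gap between consecutive indices is spanned by equally many south and north chords. We use this fact to count the two cases of Eq. (C.1).

In the first case, fix $\{l,m\}$. The north chords in question are those that span the gap just after $l$. Their number equals that of the south chords spanning this gap. These are $\{l,m\}$ itself and the south chords that start before $l$ and interlace or enclose it.

In the second case, fix $\{b,q\}$. The south chords in question are those that span the gap just before $b$. Their number equals that of the north chords spanning this gap. These are the north chords that start before $b$ and interlace, enclose or touch $\{b,q\}$.

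Summing over the fixed chords gives

$$N(M-N)-d_+-d_-=(M-N)+n_{\rm int}+\nu+n_{\rm to}^{\rm north}. \tag{C.2}$$

The same argument, applied to $\pi^{-1}$, exchanges the two kinds of chord:

$$N(M-N)-d_+-d_-=N+n_{\rm int}+\nu+n_{\rm to}^{\rm south}. \tag{C.3}$$

Adding Eqs. (C.2) and (C.3) and using Eq. (4) yields Eq. (27). ∎

## References

1. B. B. Kadomtsev and V. I. Petviashvili, On the stability of solitary waves in weakly dispersing media, Sov. Phys. Dokl. **15**, 539 (1970).
2. J. W. Miles, Resonantly interacting solitary waves, J. Fluid Mech. **79**, 171 (1977).
3. G. Biondini and Y. Kodama, On a family of solutions of the KP equation which also satisfy the Toda lattice hierarchy, J. Phys. A **36**, 10519 (2003).
4. G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev-Petviashvili II equation, J. Math. Phys. **47**, 033514 (2006).
5. S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, J. Phys. A **41**, 275209 (2008).
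6. S. Horowitz and Y. Zarmi, Kadomtsev-Petviashvili II equation: Structure of asymptotic soliton webs, arXiv:1411.0513 (2014).
7. Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian, Invent. Math. **198**, 637 (2014).
8. Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, Adv. Math. **244**, 979 (2013).
9. S. Huang, Y. Kodama and C. Li, Non-crossing permutations for the KP solitons under the Gel'fand-Dickey reductions and the vertex operators, arXiv:2407.01900 (2024).
10. F. Ardila, F. Rincón and L. Williams, Positively oriented matroids are realizable, J. Eur. Math. Soc. **19**, 815 (2017); arXiv:1310.4159.
11. A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764 (2006).
12. A. Knutson, T. Lam and D. E. Speyer, Positroid varieties: juggling and geometry, Compos. Math. **149**, 1710 (2013).
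13. F. Ardila, F. Rincón and L. Williams, Positroids and non-crossing partitions, Trans. Amer. Math. Soc. **368**, 337 (2016); arXiv:1308.2698.
14. S. Corteel, Crossings and alignments of permutations, Adv. Appl. Math. **38**, 149 (2007).
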